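\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Faber-Krahn inequality without monotonicity]{Mixed local-nonlocal operators: the Faber-Krahn inequality without monotonicity of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Faber-Krahn inequality for the sum of the Laplacian and an isotropic L\'evy operator whose jump measure need not be radially decreasing, or even absolutely continuous. The ball is shown to be the unique minimizer of the principal eigenvalue for all small volumes, and for all large volumes if the jumps have a finite second moment. At any given volume the same holds for every isotropic jump measure in a weak neighbourhood of a decreasing one. In each case the deficit controls the square of the Fraenkel asymmetry. Examples show that the inequality can fail at any prescribed volume and that no weaker moment condition suffices. These results extend a theorem of Biswas and Modasiya, who assume that the kernel is radially decreasing.
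\end{abstract}

\maketitle

\section{\bf Introduction}
This article is about the principal Dirichlet eigenvalue of the operator
\begin{equation}\label{op}
Lu=\Delta u+I_\nu u,\qquad I_\nu u(x)=\frac12\int_{\Rd}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)\,\nu(dy),
\end{equation}
in $\Rd$, $d\ge1$. Here $\nu$ is an \emph{isotropic L\'evy measure}: it is invariant under $O(d)$, has no mass at $0$, and
$$m_\nu=(1\wedge|y|^2)\,\nu$$
is a finite measure. If $\nu=j(y)\,dy$ we write $j$ in place of $\nu$. The operator $L$ generates the sum $X$ of a Brownian motion and an independent isotropic jump process. Its quadratic form is
$$Q(u)=\int|\nabla u|^2+J_\nu(u),\qquad J_\nu(u)=\frac12\iint\bigl(u(x+y)-u(x)\bigr)^2\,\nu(dy)\,dx .$$
For an open set $D$ with $|D|=|B_r|$, the principal eigenvalue and the Fraenkel asymmetry are
$$\lambda_\nu(D)=\min\{Q(u):u\in H^1_0(D),\ \|u\|_2=1\},\qquad \cA(D)=\min_{z}\frac{|D\triangle B_r(z)|}{|D|}.$$

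Biswas and Modasiya \cite[Theorem 1.5]{BM} proved the Faber-Krahn inequality $\lambda_j(D)\ge\lambda_j(B_r)$ for \emph{radially decreasing} kernels $j$. The case of the fractional kernel is due to Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. Ba\~nuelos and M\'endez-Hern\'andez \cite[Corollary 5.5]{BMH} allow general densities, but their lower bound is $\lambda_{j^*}(B_r)$, where $j^*$ is the symmetric decreasing rearrangement of $j$. It therefore involves a different operator unless $j$ is already decreasing. Quantitative versions with the sharp remainder $\cA(D)^2$ were obtained for the Laplacian in \cite{BDV,GMR}, and recently for the fractional Laplacian in \cite{GNR,CCH2}. All these works use symmetrization, which need not decrease $J_\nu$ when the kernel is not monotone.

Our aim is to find out what remains true without monotonicity. We consider the inequality
\begin{equation}\label{FK}
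\lambda_\nu(D)\ge\lambda_\nu(B_r)+c\,r^{-2}\cA(D)^2\qquad\text{for all open $D$ with }|D|=|B_r|,
\end{equation}
where $c>0$. It implies that balls are the only minimizers, up to null sets. Our first result imposes no condition on the shape of $\nu$.

\begin{theorem}[Small and large volumes]\label{T1}
There exists $\eps=\eps(d)>0$ such that the following holds for every isotropic L\'evy measure $\nu$.
\begin{itemize}
\item[(a)] If $\int(r^2\wedge|y|^2)\,\nu(dy)\le\eps$, then \eqref{FK} holds with $c=\eps$. This condition is satisfied for all small $r$.
\item[(b)] If $\int|y|^2\nu(dy)<\infty$, then there are $c,r_1>0$ such that \eqref{FK} holds for all $r\ge r_1$.
\end{itemize}
\end{theorem}

For instance, $\nu$ may be any multiple of the surface measure of a sphere. In (b) the jumps are not a small perturbation, since they contribute to the eigenvalue at the same order as the Laplacian. For related large mass results on the perimeter with a general radial interaction see \cite{MP}. A Faber-Krahn inequality whose validity depends on the volume was found for a different operator in \cite{CCH1}.

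Theorem \ref{T1} follows from our main result. We call a finite measure $m$ on $\Rd$ \emph{unimodal} if
\begin{equation}\label{uni}
m=\alpha\delta_0+(1\wedge|y|^2)\,j_\infty(y)\,dy,
\end{equation}
where $\alpha\ge0$ and $j_\infty\ge0$ is radial and non-increasing, possibly zero. Weak convergence of finite measures is tested against bounded continuous functions.

\begin{theorem}[Faber-Krahn inequality]\label{T2}
Every unimodal measure $m$ has a weak neighbourhood $\mathcal U$, with a constant $c>0$, such that \eqref{FK} holds with $r=1$ for every isotropic L\'evy measure $\nu$ with $m_\nu\in\mathcal U$.
\end{theorem}

Taking $m=m_\nu$ and rescaling, we recover the inequality of \cite{BM} together with its equality case and a remainder. (The generalized eigenvalue used in \cite{BM} equals $\lambda_\nu(D)$ on smooth bounded domains, by \cite[Lemma 3.5]{BM}. It is extended to sets with $|\partial D|=0$ by approximation from outside, as in \cite[Theorem 3.2]{BM}.) The neighbourhood can also be chosen uniformly in the volume.

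\begin{corollary}[All volumes]\label{C1}
Let $j_0$ be a radially non-increasing L\'evy density and let $\nu_n$ be isotropic L\'evy measures.
\begin{itemize}
\item[(a)] If $m_{\nu_n}\to m_{j_0}$ weakly and $R<\infty$, there is $c>0$ such that, for all large $n$, $\nu_n$ satisfies \eqref{FK} for every $r\le R$.
\item[(b)] If $|y|^2\nu_n\to|y|^2j_0\,dy$ weakly as finite measures, there is $c>0$ such that, for all large $n$, $\nu_n$ satisfies \eqref{FK} for every $r>0$.
\end{itemize}
\end{corollary}

This covers the oscillating kernels $(1+\sin n|y|)j_0(y)$ and suitable measures carried by finitely many spheres. One might hope that isotropy alone gives the inequality for every volume. This is false, and both hypotheses of Theorem \ref{T1} are sharp in the following sense.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] For every $r>0$ there are a radial kernel $j\in C_c^\infty(\Rd)$ with $\int(r^2\wedge|y|^2)j\le C(d)$ and a smooth bounded open set $D$ with $|D|=|B_r|$ such that $\lambda_j(D)<\lambda_j(B_r)$.
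\item[(b)] Let $H\ge0$ be continuous with $H(s)=o(s^2)$ as $s\to\infty$. There is a smooth integrable radial kernel $j$ with $\int H(|y|)j<\infty$ for which such sets exist along a sequence of radii $r_k\to\infty$.
\end{itemize}
The sets can be taken connected if $d\ge2$.
\end{theorem}

Our constants come from compactness and are not explicit. We do not determine which non-monotone kernels with infinite second moment satisfy \eqref{FK} for all large $r$.

The proof of Theorem \ref{T2} compares the eigenfunction of $D$ with radial shifts of the eigenfunction of the ball. This gives an exact identity for the deficit in which $\nu\ge0$ takes the place of monotonicity. Its nonlocal part is a radial version of the calibration of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. A calibration argument for the quantitative isoperimetric inequality appears in \cite{HL}. As in \cite{BDV}, we argue by contradiction and reduce to a second variation, but we need no regularity theory for free boundaries.

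Section \ref{S2} gives estimates for the eigenfunction of the ball, and Section \ref{S3} treats the second variation for decreasing kernels. Theorem \ref{T2} is proved in Section \ref{S4}, and the remaining results in Section \ref{S5}.

\section{\bf Principal eigenfunction of the ball}\label{S2}
In this section we prove estimates that are uniform in the kernel (Lemma \ref{Lball}) and describe weak limits (Lemma \ref{Lconv}).

Let $B=B_1$. We write $\theta=x/|x|$ and $\partial_r=\theta\cdot\nabla$, and we identify radial functions with their profiles. Integrals against $j$ are taken with respect to $j(y)\,dy$, and a tilde denotes evaluation at $x+y$. We put
$$\Theta=1-\theta\cdot\tilde\theta,\qquad\text{so that}\quad 0\le\Theta\le2\,(1\wedge|y|^2/|x|^2).$$
We have $J_\nu(u)\le2m_\nu(\Rd)\|u\|_{H^1}^2$, and a similar bound holds for integrals restricted to $x,x+y$ in a ball. We shall often use the identities
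\begin{equation}\label{alg}
\begin{split}
(fs-\tilde f\tilde s)(ft-\tilde f\tilde t)&=f\tilde f(s-\tilde s)(t-\tilde t)+(f-\tilde f)(fst-\tilde f\tilde s\tilde t),\\
\nabla(fs)\cdot\nabla(ft)&=f^2\,\nabla s\cdot\nabla t+\nabla f\cdot\nabla(fst).
\end{split}
\end{equation}

Let $0\le j\in C_c^\infty(\Rd)$ be radial with $m_j(\Rd)\le K$, and let $\lambda=\lambda_j(B)$. A Dirichlet form with domain $H_0^1(B)$ is irreducible, so $\lambda$ is simple \cite{Ou}. Its normalized eigenfunction $U$ is radial and positive in $B$, and it vanishes outside $B$. Since $j*U$ is smooth, $U|_B\in C^\infty(\bar B)$. We set $g=-U'$ on $[0,1]$ and $g=0$ on $(1,\infty)$. We need the following simple ABP estimate (compare \cite[Theorem 1.3]{BM}).

\begin{lemma}\label{Labp}
Let $z$ be bounded with $z|_B\in C^2(\bar B)$. Suppose that $z|_B\le0$ on $\partial B$, that $z\le0$ outside $\bar B$, and that $Lz\ge-h$ in $B$. Then $z\le C(d)\|h\|_{L^{d+1}(B)}$ in $B$.
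\end{lemma}

\begin{proof}
Test with $\phi=(z-k)^+\in H^1_0(B)$, $k\ge0$. Since $(z-\tilde z)(\phi-\tilde\phi)\ge0$, we get $\int|\nabla\phi|^2\le\int h\phi$. Stampacchia's iteration \cite{St} gives the bound.
\end{proof}

\begin{lemma}\label{Lball}
There are $c,C>0$ and $\delta\in(0,\frac18)$, depending only on $d$ and $K$, such that
$$c\le\lambda\le C,\qquad|\nabla U|\le C,\qquad g\ge c\ \text{ on }[1-4\delta,1].$$
Moreover, $\|U\|_{H^2(B_r)}\le C(d,K,r)$ for $r<1$.
\end{lemma}

\begin{proof}
The bounds on $\lambda$ follow from those on $J_j$.

\emph{Step 1.} Integrating $-LU=\lambda U$ over $B$ gives
$$|\partial B|\,g(1)+\int_BU(x)\int_{\{x+y\notin B\}}j\,dx=\lambda\int U,$$
so $0\le g(1)\le C$. For a unit vector $e$, the function $z=\partial_eU$ solves $Lz=-\lambda z$ in $B$ and vanishes outside $\bar B$. Lemma \ref{Labp}, applied to $\pm z-g(1)$, gives $\|z\|_\infty\le g(1)+C\|z\|_{d+1}$. Since $\|z\|_2^2\le\lambda$, interpolation yields $\|z\|_\infty\le C$.

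The same argument applies to the solution $T\ge0$ of $LT=-1$ in $B$, $T=0$ outside. It gives $|\nabla T|\le1$, and hence $T\le1-|x|$ in $B$.

Testing the equation for $z$ with $\chi^2z$, where $\chi\in C_c^\infty(B)$, and using \eqref{alg}, we get
$$Q(\chi z)=\int(\lambda\chi^2+|\nabla\chi|^2)z^2+\frac12\iint z\tilde z(\chi-\tilde\chi)^2j .$$
This proves the $H^2$ bound.

\emph{Step 2.} We construct a barrier. Let $\tau=(1-|x|^2)/2$ and $M=12+4K$, and define
$$\Phi(s)=\int_{|y|\le1}|y|^2\bigl(1-\exp(-s/|y|)\bigr)j,\qquad b=\exp\bigl(-M(\tau+\Phi(\tau))\bigr)\ \text{ in }\bar B,$$
with $b=0$ outside $\bar B$. The function $\Phi$ is concave and non-decreasing, $0\le\Phi\le K$, and $-\Phi''(s)\ge\frac13\int_{s<|y|\le1}j$. Hence $b$ is convex in $\bar B$, $b\ge c$ there, and $b=1$ on $\partial B$. In $B$ we have
$$\Delta b\ge b\,\Delta\log b\ge Mb\Bigl(d+\frac{|x|^2}3\int_{\tau<|y|\le1}j\Bigr),\qquad I_jb\ge-b\int_{|y|\ge1-|x|}j,$$
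where the second bound uses convexity for $|y|<1-|x|$. The last integral is at most $4K$ if $|x|\le\frac12$, and it is always at most $K+\int_{\tau<|y|\le1}j$. Thus $Lb\ge0$ in $B$. Green's formula, in which the nonlocal terms cancel, gives
$$|\partial B|\,g(1)=\int_B(U\,Lb-b\,LU)\ge\lambda\int Ub\ge c,$$
because $\int U\ge1/\|U\|_\infty$.

\emph{Step 3.} Put $f=-\partial_eU-g(1)b+\frac12g(1)\,(|x-e|^2\wedge4)$. Then $f|_B=0$ on $\partial B$, $f\ge0$ outside $\bar B$, and $Lf\le C$ in $B$. By Lemma \ref{Labp}, $f\ge-CT$. At $x=re$ this gives $g(r)\ge g(1)b(r)-C(1-r)$, which completes the proof.
\end{proof}

Now let $j_n$ be kernels as above such that $m_{j_n}$ converges weakly to the unimodal measure \eqref{uni}. The associated objects carry the index $n$. Put
$$A=1+\frac{\alpha}{2d},\qquad L_\infty=A\Delta+I_{j_\infty},\qquad Q_\infty(u)=A\int|\nabla u|^2+J_{j_\infty}(u).$$
Let $\lambda_\infty$ be the (simple) first eigenvalue of $Q_\infty$ in $B$, let $U_\infty\ge0$ be its normalized eigenfunction, and let $g_\infty=-U_\infty'$. If $\phi$ is bounded and continuous, is $C^2$ near $0$ and vanishes at $0$, then the spherical mean of $\phi(y)/(1\wedge|y|^2)$ extends continuously to the origin. Therefore
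\begin{equation}\label{wk}
\int\phi\,j_n\longrightarrow\frac{\alpha}{2d}\Delta\phi(0)+\mathrm{p.v.}\!\int\phi\,j_\infty .
\end{equation}
Part (b) below is a version of a standard lower semicontinuity property (see \cite{Po}).

\begin{lemma}\label{Lconv}
\begin{itemize}
\item[(a)] If $v_n\rightharpoonup v$ in $H^1(\Rd)$, then $Q_n(v_n,\phi)\to Q_\infty(v,\phi)$ for all $\phi\in H^1(\Rd)$, and $\liminf Q_n(v_n)\ge Q_\infty(v)$.
\item[(b)] Let $O$ be open, let $v_n\to v$ in $L^2_\loc(O)$ with $v\in H^1_\loc(O)$, and let $0\le\omega\in C_c^\infty(O\times O)$ be symmetric. Then
$$\liminf\frac12\iint\omega(x,x+y)(v_n-\tilde v_n)^2j_n\ge\frac\alpha{2d}\int\omega(x,x)|\nabla v|^2+\frac12\iint\omega(x,x+y)(v-\tilde v)^2j_\infty .$$
\item[(c)] We have $\lambda_n\to\lambda_\infty$, $U_n\to U_\infty$ uniformly, and $g_n\to g_\infty$ locally uniformly in $(0,1)$. Moreover $U_\infty$ is Lipschitz and lies in $H^2_\loc(B)$, and $g_\infty\ge c$ on $[1-4\delta,1)$.
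\end{itemize}
\end{lemma}

\begin{proof}
(a) The Fourier symbols of $Q_n$ lie between $|\xi|^2$ and $C(1+|\xi|^2)$, and they converge pointwise by \eqref{wk}. This gives the first claim. The second follows from $Q_n(v_n)\ge2Q_n(v_n,v)-Q_n(v)$.

(b) Denote the two sides by $\liminf q_n(v_n)$ and $q(v)$. For $\phi\in C_c^\infty(O)$, symmetry gives
$$q_n(v_n,\phi)=\int v_n(x)\int\omega(x,x+y)(\phi-\tilde\phi)\,j_n\,dx .$$
The inner integral converges boundedly by \eqref{wk}, so $q_n(v_n,\phi)\to q(v,\phi)$. Hence $\liminf q_n(v_n)\ge2q(v,\phi)-q(\phi)$. Now let $\phi\to v$ in $H^1_\loc(O)$.

(c) This follows from (a), Lemma \ref{Lball}, the simplicity of $\lambda_\infty$, and the compact embedding of $H^1$ into $C^0$ on intervals.
\end{proof}

\section{\bf Second variation for decreasing kernels}\label{S3}
Here we show that the ball is a non-degenerate minimizer for $L_\infty$ (Lemma \ref{Lsv}). \emph{In this section we drop the index $\infty$}, so $j$ is non-increasing. We write $F(u,v)=Q(u,v)-\lambda\int uv$ and $F(u)=F(u,u)$. The integrals defining $F(u,v)$ converge absolutely whenever $u\in L^2(\Rd)\cap H^1_\loc(O)$ and $v\in H^1$ has compact support in the open set $O$.

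Symmetric decreasing rearrangement increases neither term of $Q$. This follows from the P\'olya-Szeg\H{o} inequality and from the Riesz inequality applied to truncations of $j$ \cite{LL}. In particular $U=U^*$, so $g\ge0$.

The next lemma rests on an estimate that is also used in the stability theory of the Riesz inequality (see \cite{Ch}).

\begin{lemma}\label{Lcap}
Let $r\ne r'$ be positive and let $k(\theta,\theta')=j(r\theta-r'\theta')$. Then $\kappa_1=\int_{\partial B}\theta\cdot\theta'\,k\,d\theta'\ge0$. On the functions of mean zero in $L^2(\partial B)$, the operator with kernel $k$ has norm at most $\kappa_1$.
\end{lemma}

\begin{proof}
For $d=1$ both quantities equal $j(r-r')-j(r+r')$. Let $d\ge2$. By superposition we may take $k=1_{\{\theta\cdot\theta'>s\}}$. Let $P_\ell$ be the Legendre polynomial of degree $\ell\ge1$ in dimension $d$, with $P_\ell(1)=1$. By the Funk-Hecke formula and Legendre's equation, the eigenvalue on harmonics of degree $\ell$ is
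$$\kappa_\ell=|S^{d-2}|\int_s^1P_\ell(p)(1-p^2)^{\frac{d-3}2}dp=|S^{d-2}|\,(1-s^2)^{\frac{d-1}2}\frac{P_\ell'(s)}{\ell(\ell+d-2)} .$$
Since $|P_\ell'(s)|\le P_\ell'(1)=\ell(\ell+d-2)/(d-1)$, we get $|\kappa_\ell|\le\kappa_1$.
\end{proof}

We have $F(\partial_iU,\phi)=0$ for $\phi\in C_c^\infty(B)$. Take $\phi=f\theta_i$ and sum over $i$. For every $f\in H^1$ with compact support in $B\setminus\{0\}$ we obtain
\begin{equation}\label{geq}
F(g,f)+A(d-1)\int\frac{gf}{|x|^2}+\frac12\iint\Theta\,(g\tilde f+\tilde gf)\,j=0 .
\end{equation}

\begin{lemma}\label{Lpos}
We have $g>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
The nonlocal terms in \eqref{geq} add up to
$$\frac12\iint\theta\cdot\tilde\theta\,(g-\tilde g)(f-\tilde f)\,j+\iint\Theta\,gf\,j .$$
Take $f=\chi^2/(g+\eta)$, where $\eta>0$ and $\chi\in C_c^\infty(B\setminus\{0\})$ is radial. Then $gf\le\chi^2$ and $(g-\tilde g)(f-\tilde f)\le(\chi-\tilde\chi)^2$. After integration over the angles the first integral has a non-negative weight, by Lemma \ref{Lcap}. Hence $\int\nabla g\cdot\nabla f\ge-C_\chi$, that is,
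$$\int\bigl|\nabla\chi-\chi\nabla\log(g+\eta)\bigr|^2\le C_\chi+\int|\nabla\chi|^2 .$$
Thus the oscillation of $\log(g+\eta)$ on each compact subinterval of $(0,1)$ is bounded independently of $\eta$. Since $g\ge c$ near $1$, the lemma follows.
\end{proof}

As $g$ is radial, positive and locally $H^1$, multiplication by $g$ and by $1/g$ preserves $H^1_\loc(B\setminus\{0\})$. For $t\in H^1(B)$ vanishing near $0$, define
\begin{equation}\label{defT}
\cT(t)=A\int_Bg^2\Bigl(|\nabla t|^2-\frac{d-1}{|x|^2}t^2\Bigr)+\iint g\tilde g\Bigl(\frac12(t-\tilde t)^2-\Theta t^2\Bigr)j .
\end{equation}
If $s$ is another such function and also vanishes near $\partial B$, then
\begin{equation}\label{gsr}
F(gs,gt)=\cT(s,t).
\end{equation}
For smooth $s,t$ this follows from \eqref{alg} and \eqref{geq} with $f=gst$. The general case follows by density.

Let $\cH$ be the Hilbert space of all $w\in H^1_\loc(B)$ with $w/g\in H^1(B\setminus\bar B_{1/2})$, extended by zero outside $B$. A \emph{cutoff} is a smooth, radially non-decreasing function $\zeta$ that vanishes near $0$ and equals $1$ outside a compact subset of $B$. We set $\cI_\zeta(w)=F(w-\zeta w,w+\zeta w)$. By \eqref{alg},
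\begin{equation}\label{ims}
\cI_\zeta(w)=A\int(1-\zeta^2)|\nabla w|^2+\frac12\iint(1-\zeta\tilde\zeta)(w-\tilde w)^2j+\int\bigl(\zeta L\zeta-\lambda(1-\zeta^2)\bigr)w^2 .
\end{equation}
The second variation is
$$\cQ(w)=\cT(\zeta w/g)+\cI_\zeta(w),\qquad w\in\cH .$$
It is a continuous $O(d)$-invariant quadratic form on $\cH$. By \eqref{gsr} it does not depend on the cutoff, and $\cQ(w)=F(w)$ if $w$ has compact support in $B$.

\begin{lemma}\label{Lsv}
Let $w\in\cH$ satisfy $\int_{\partial B}w/g=0$ and $\cQ(w)\le0$. Then $w$ is a linear combination of $U,\partial_1U,\dots,\partial_dU$.
\end{lemma}

\begin{proof}
Write $w=w_0+w_1$, where $w_0$ is the spherical mean of $w$. By invariance, $\cQ(w)=\cQ(w_0)+\cQ(w_1)$.

The trace of $w_0/g$ on $\partial B$ vanishes, so $w_0$ is a limit in $\cH$ of functions with compact support in $B$. The spectral gap of $Q$ in $B$ then gives $\cQ(w_0)\ge c\,\mathrm{dist}_{L^2}(w_0,\mathbb RU)^2$.

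Let $t=w_1/g$ and $\zeta_k(x)=\zeta(kx)$. We have $|L\zeta_k|\le C|x|^{-2}$ in $B$ and $L\zeta_k\to0$ pointwise away from $0$. Also $w_1/|x|\in L^2$, by the Poincar\'e inequality on spheres (by Hardy's inequality if $d=1$). Hence \eqref{ims} gives $\liminf_k\cI_{\zeta_k}(w_1)\ge0$.

After symmetrization, the double integral in \eqref{defT} equals
$$\iint g\tilde g\Bigl(\theta\cdot\tilde\theta\,\frac{t^2+\tilde t^2}2-t\tilde t\Bigr)j .$$
By Lemma \ref{Lcap} it is non-negative for functions with zero spherical means, such as $\zeta_kt$. The first integrand in \eqref{defT} also has a non-negative integral over each sphere. Letting $k\to\infty$, we obtain
$$\cQ(w_1)\ge A\int_0^1g^2r^{d-1}\int_{\partial B}\Bigl(|\partial_rt|^2+\frac{|\nabla_\theta t|^2-(d-1)t^2}{r^2}\Bigr)d\theta\,dr\ge0 .$$
Therefore $w_0\in\mathbb RU$ and $t=e\cdot\theta$ for some $e\in\Rd$. The latter means that $w_1=-e\cdot\nabla U$.
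\end{proof}

\section{\bf Faber-Krahn inequality}\label{S4}
This section contains the proof of Theorem \ref{T2}. Suppose that it fails for the measure \eqref{uni}. Then there are isotropic L\'evy measures $\nu_n$ with $m_{\nu_n}\to m$ and open sets $D_n$ with $|D_n|=|B|$ such that
\begin{equation}\label{contra}
\lambda_{\nu_n}(D_n)<\lambda_{\nu_n}(B)+\tfrac1n\cA(D_n)^2 .
\end{equation}
Restricting a L\'evy measure $\nu$ to a large compact annulus and then mollifying it changes $m_\nu$ arbitrarily little in the weak topology. It also changes $J_\nu$ arbitrarily little in the norm of bounded forms on $H^1$. Since \eqref{contra} is strict, we may assume that $\nu_n=j_n\,dy$ with $j_n\in C_c^\infty$ radial, so Section \ref{S2} applies. We pass to subsequences without further mention. Fix a non-zero, radially non-increasing $\varphi\in C_c^\infty(B)$.

\begin{lemma}\label{Lcomp}
After translating $D_n$, there are principal eigenfunctions $u_n\ge0$ of $D_n$ such that $w_n=u_n-U_n$ satisfies
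$$\|w_n\|_2+\|w_n^+\|_\infty+|D_n\triangle B|\to0,\qquad\int w_n\varphi=0,\qquad\int w_n\nabla\varphi=0 .$$
\end{lemma}

\begin{proof}
First normalize $\|u_n\|_2=1$, and put $\mu_n=\lambda_{j_n}(D_n)$, so that $\limsup\mu_n\le\lambda_\infty$. Let $0\le\phi\in C_c^\infty(\Rd)$. Test the equation with $(1\wedge ku_n)\phi$, let $k\to\infty$, and use that $I_{j_n}u_n\ge0$ on $\{u_n=0\}$. This gives
\begin{equation}\label{sub}
Q_n(u_n,\phi)\le\mu_n\int u_n\phi\qquad\text{for all }0\le\phi\in H^1(\Rd).
\end{equation}
Let $P^n_s$ be the semigroup of $L_n$ in $\Rd$. Differentiating $\int u_nP_s^n\phi$ in $s$, we get $u_n\le\exp(\mu_ns)P_s^nu_n$. The symbol of $Q_n$ is at least $|\xi|^2$, so $\|P^n_s\|_{L^2\to L^\infty}\le Cs^{-d/4}$. In particular $\|u_n\|_\infty\le C$.

The $u_n$ are bounded in $H^1$. Since $|D_n|=|B|$, they do not tend to zero in $L^p$ for any $p>2$. By Lions' lemma \cite[Lemma I.1]{Li}, after translations $u_n$ converges weakly in $H^1$ and a.e.\ to some $u\ne0$. We have $|\{u>0\}|\le|B|$, and \eqref{sub} holds for $u$, $Q_\infty$ and $\lambda_\infty$. Hence $u$ vanishes at infinity, being dominated by a multiple of $P^\infty_1u$, and
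$$\lambda_\infty\|u\|_2^2\le Q_\infty(u^*)\le Q_\infty(u)\le\lambda_\infty\|u\|_2^2 .$$
So $u^*$ is a multiple of $U_\infty$ and $\|\nabla u\|_2=\|\nabla u^*\|_2$.

We now use the theorem of Brothers and Ziemer \cite{BZ}: if $0\le v\in H^1$ has compact support, $\|\nabla v\|_2=\|\nabla v^*\|_2$, and $\nabla v^*\ne0$ a.e.\ on $\{0<v^*<\sup v^*\}$, then $v$ is a translate of $v^*$. (For $d=1$ this follows from the coarea formula.) By Lemma \ref{Lpos} it applies to $(u-h)^+$ for every $h>0$. After a further translation, $u$ is therefore a multiple of $U_\infty$. It follows that $|B\setminus D_n|\to0$, and so $|D_n\setminus B|\to0$. The uniform bound then gives $u_n\to u=U_\infty$ in $L^2$.

Next, $|P_s^nU_\infty-U_\infty|\le C\,\mathbb E[1\wedge|X^n_s|]\le C\sqrt s$, where $X^n$ is the process started at $0$. Thus
$$u_n\le\exp(Cs)\bigl(U_\infty+C\sqrt s+Cs^{-d/4}\|u_n-U_\infty\|_2\bigr),$$
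and hence $\|(u_n-U_\infty)^+\|_\infty\to0$.

Finally, the Hessian of $U_\infty*\varphi$ at its critical point $0$ is $-\frac1d\int\nabla U_\infty\cdot\nabla\varphi$ times the identity, which is negative definite. So $u_n*\varphi$ has local maxima $z_n\to0$. Translating by $z_n$ gives $\int w_n\nabla\varphi=0$. Multiplying $u_n$ by a factor tending to $1$ gives $\int w_n\varphi=0$.
\end{proof}

\emph{From now on $n$ is large and we omit it}, while limit objects keep the index $\infty$. Constants do not depend on $n$, and $o(1)$ refers to $n\to\infty$. We put $F(u)=Q(u)-\lambda\|u\|_2^2$ with $\lambda=\lambda_j(B)$, and we define $\cI_\zeta$ as before. Formula \eqref{ims} then holds with $A=1$.

Take $\delta$ from Lemma \ref{Lball} and a cutoff with $\zeta=0$ in $B_{1-2\delta}$ and $\zeta=1$ outside $B_{1-\delta}$. Let
$$v=U+\zeta w=\zeta u+(1-\zeta)U,\qquad\Omega=\{v>0\}.$$
Since $u-v=w-\zeta w\in H^1_0(B)$, the equation for $U$ gives
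\begin{equation}\label{split}
F(u)=F(v)+\cI_\zeta(w).
\end{equation}

We have $0\le v\le U+o(1)$. So for $|x|\ge1-2\delta$ there is a unique $\rho(x)\in[1-3\delta,1]$ with $v(x)=U(\rho(x))$. Put $\rho(x)=|x|$ in $B_{1-2\delta}$, and define
$$t=|x|-\rho,\qquad\sigma=1-\rho\in H^1(\Rd).$$
Thus $v(x)=U(|x|-t(x))$ and $\Omega=\{\sigma>0\}$. Moreover $\zeta w=\int_\rho^{|x|\wedge1}g\,dr$, so that
\begin{equation}\label{basic}
|t|\le C|w|\ \text{ in }B,\qquad c\sigma\le w\le C\sigma\ \text{ in }B^c,\qquad\sup_{B^c}\sigma=o(1).
\end{equation}

Split the kernel into short and long jumps, $j^S=j1_{\{|y|\le\delta\}}$ and $j^L=j-j^S$. Define
\begin{align*}
G(x,y)&=\int_{\tilde t}^{t}g(|x|-s)\int_{\tilde t}^{s}g(|x+y|-s')\,ds'\,ds,\\
h(|x|,r)&=\frac{d-1}{|x|}g(r)+\int\bigl(U(r)-U(r+|x+y|-|x|)\bigr)j^S-I_{j^L}U(x).
\end{align*}
The following identity is the key to the proof.

\begin{lemma}\label{Lcal}
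We have $G\ge0$ for $|y|\le\delta$, and
\begin{equation}\label{cal}
F(v)=\int_\Omega g(\rho)^2|\nabla t|^2+\iint G\,j^S+J_{j^L}(\zeta w)+g(1)^2\bigl(|B|-|\Omega|\bigr)+N,
\end{equation}
where
$$N=2\int_{\Rd}\int_{\rho(x)}^{|x|\wedge1}g(r)\bigl(h(|x|,r)-h(r,r)\bigr)\,dr\,dx .$$
\end{lemma}

\begin{proof}
Let $|y|\le\delta$. Unless $t=\tilde t=0$, both $\rho$ and $\tilde\rho$ are at least $1-3\delta$. All arguments of $g$ in $G$ are then at least $1-4\delta$, so $G\ge0$.

Abbreviate $[f]=2\int\int_{\rho(x)}^{|x|\wedge1}g(r)f(x,r)\,dr\,dx$. Since $\nabla t=\theta-\nabla\rho$, we have $|\nabla\rho|^2=|\nabla t|^2+2\partial_r\rho-1$. With $\gamma(a)=\int_a^1g^2$, this gives
$$\int|\nabla v|^2=\int_\Omega g(\rho)^2|\nabla t|^2-2\int\partial_r\bigl(\gamma(\rho)\bigr)-g(1)^2|\Omega|+2\int\!\!\int_\rho^1gg'\,dr\,dx .$$
Subtract the same formula for $U$, in which $\rho$ is replaced by $|x|\wedge1$, and integrate by parts. We get
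\begin{equation}\label{c1}
\int|\nabla v|^2-\int|\nabla U|^2=\int_\Omega g(\rho)^2|\nabla t|^2+g(1)^2(|B|-|\Omega|)+\Bigl[g'(r)+\frac{d-1}{|x|}g(r)\Bigr].
\end{equation}

For the short jumps let $p=|x+y|-|x|$, extend the profile $U$ evenly, and put
$$\beta_p(a)=\int_a^\infty g(r)\bigl(U(r)-U(r+p)\bigr)dr,\qquad\Gamma(a,b)=\tfrac12\bigl(U(a)-U(b)\bigr)^2-\beta_p(a)-\beta_{-p}(b).$$
Then
$$\partial_a\Gamma=g(a)\bigl(U(b)-U(a+p)\bigr),\qquad\partial_b\Gamma=g(b)\bigl(U(a)-U(b-p)\bigr).$$
So $\Gamma$ is constant on the line $b=a+p$, and the constant is $0$ because $\Gamma$ vanishes for $a,b\ge1$. Consequently $\Gamma(|x|\wedge1,|x+y|\wedge1)=\Gamma(|x|,|x+y|)=0$, and
$$\Gamma(\rho,\tilde\rho)=\int_{\tilde\rho-p}^{\rho}g(r)\bigl(U(\tilde\rho)-U(r+p)\bigr)dr=G .$$
Integrate these two relations against $j^S$. The two $\beta$-terms contribute equally, by the symmetry $x\leftrightarrow x+y$. We obtain
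\begin{equation}\label{c2}
J_{j^S}(v)-J_{j^S}(U)=\iint G\,j^S+\Bigl[\int\bigl(U(r)-U(r+p)\bigr)j^S\Bigr].
\end{equation}

Finally,
$$J_{j^L}(v)-J_{j^L}(U)=J_{j^L}(\zeta w)-[I_{j^L}U(x)],\qquad\|v\|_2^2-\|U\|_2^2=[U(r)].$$
The equation for $U$ reads $g'(r)+h(r,r)=\lambda U(r)$ for $0<r<1$, and $F(U)=0$. Combining these relations with \eqref{c1} and \eqref{c2} gives \eqref{cal}.
\end{proof}

Differentiating $h$ in $R=|x|$, we find
\begin{equation}\label{dh}
\partial_Rh(R,r)=-\frac{d-1}{R^2}g(r)-\int g(r+|x+y|-|x|)\,\Theta\,j^S+\int\bigl(\tilde g\,\theta\cdot\tilde\theta-g(R)\bigr)j^L .
\end{equation}
For $R,r\ge1-3\delta$ the first two terms are $O(R^{-2})$. The third is bounded, and so is $I_{j^L}U$. Hence, for such $R$ and $r\le1$,
\begin{equation}\label{hb}
|\partial_Rh|\le C,\qquad|h(R,r)-h(r,r)|\le C\,(1\wedge|R-r|).
\end{equation}
Next we show that $E=\int_\Omega|\nabla t|^2$ controls $t$ up to the boundary, however irregular $\Omega$ may be.

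\begin{lemma}\label{Lest}
\begin{itemize}
\item[(a)] $\int_{\partial B_r}t^2\le CE$ for all $r\le1$, and $|B\setminus\Omega|\le C\sqrt E$.
\item[(b)] $\int_{B^c}\sigma\le CE$ and $\int_{B^c}w^2=o(1)E$.
\item[(c)] The part of $N$ coming from $B^c$ is $o(1)E$. The part coming from $B$ is at most $C\int_Bt^2$ in absolute value.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a(\theta)^2=\int_0^1(1_\Omega|\partial_rt|^2)(r\theta)\,dr$. Since $t=0$ in $B_{1/2}$, we have $\int_{\partial B}a^2\le CE$. On almost every ray $t$ is absolutely continuous, and $\partial_rt=1$ a.e.\ outside $\Omega$. Hence $t(r\theta)\ge-a(\theta)$ for $r\le1$.

If $t(r\theta)>0$, then $\sigma=t+1-|x|>0$ between the last zero of $t$ on the ray and $r\theta$. This segment lies in $\Omega$, so $t(r\theta)\le a(\theta)$. This proves the first bound. If $r\theta\in B\setminus\Omega$, then $1-r=|t|\le a(\theta)$, which proves the second.

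(b) On $\Omega$ we have $1=\partial_rt-\partial_r\sigma$. Therefore $\sigma=\sigma\partial_rt-\frac12\partial_r(\sigma^2)$ a.e.\ in $\Rd$. Integrate over $B^c$, noting that $\sigma=t$ on $\partial B$. By (a),
$$\int_{B^c}\sigma\le E+C\int_{B^c}\sigma^2+\frac12\int_{\partial B}t^2\le CE+o(1)\int_{B^c}\sigma .$$
This proves the first claim. By \eqref{basic} it follows that $\int_{B^c}\sigma^2$ and $\int_{B^c}w^2$ are $o(1)E$.

(c) Let $\chi=1\wedge(|x|-1)$ on $B^c$. Multiplying the same identity by $\chi$, we get
$$\int_{B^c}\chi\sigma\le\sqrt E\,\|\sigma\|_{L^2(B^c)}+C\int_{B^c}\sigma^2=o(1)E .$$
By \eqref{hb}, the inner integral in $N$ is bounded by $C\sigma(\chi+\sigma)$ on $B^c$ and by $Ct^2$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: a priori bounds.} Let $\eps=\|w\|_2$, so that $\eps\to0$. If $\eps=0$, then $F(u)=0$ and $\cA(D)=0$, contrary to \eqref{contra}. So $\eps>0$.

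Let $Z=B_{1-\delta}\cap\{u=0\}$. On $Z$ we have $|w|=U\ge c$. Also $\Omega\subset D\cup Z$ and $B\setminus D\subset(B\setminus\Omega)\cup Z$, up to null sets. Hence
\begin{equation}\label{Z}
|Z|\le C\int_Zw^2,\qquad|\Omega|\le|B|+|Z|,\qquad\cA(D)\le C\bigl(\sqrt E+|Z|\bigr).
\end{equation}
By \eqref{contra}, $F(u)\le o(1)(E+\eps^2)$. Insert \eqref{cal} and \eqref{ims} into \eqref{split}, and use \eqref{basic}, \eqref{Z} and Lemma \ref{Lest}(c). Since $g(\rho)\ge c$ wherever $|x|\ge1-2\delta$, we obtain
\begin{equation}\label{apr}
E+\int(1-\zeta^2)|\nabla w|^2+\bigl||B|-|\Omega|\bigr|\le C\eps^2,\qquad F(u)\le o(\eps^2).
\end{equation}

\emph{Step 2: compactness.} Let $r<1$. Almost everywhere on $B_r\setminus\Omega$ we have $|\nabla t|=1$ and $|t|\ge1-r$. So
$$\int_{B_r}|\nabla t|^2\le E+(1-r)^{-2}\int_Bt^2,$$
and $t/\eps$ is bounded in $H^1_\loc(B)$. By Lemma \ref{Lest}(a), $\int_{B\setminus B_r}t^2\le C(1-r)\eps^2$ and $|B\setminus\Omega|\to0$. Thus there is $t_\infty\in H^1(B)$ with
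$$t/\eps\to t_\infty\ \text{ in }L^2(B),\qquad1_\Omega\nabla t/\eps\rightharpoonup\nabla t_\infty\ \text{ in }L^2(B).$$
We may assume that $t\to0$ a.e.\ in $B$.

From $\zeta w=\int_\rho^{|x|}g\,dr$ in $B$, Lemma \ref{Lconv}(c) and Lemma \ref{Lest}(b), we get $\zeta w/\eps\to g_\infty t_\infty$ in $L^2(\Rd)$. By \eqref{apr}, $w/\eps$ is bounded in $H^1_\loc(\{\zeta<1\})$. Therefore $w/\eps\to w_\infty$ in $L^2(\Rd)$, where
\begin{equation}\label{lim}
w_\infty\in\cH,\qquad\zeta w_\infty=g_\infty t_\infty,\qquad\|w_\infty\|_2=1,\qquad\int w_\infty\varphi=0,\qquad\int w_\infty\nabla\varphi=0 .
\end{equation}
Since $|Z|\to0$, this strong convergence and \eqref{Z} give $|Z|=o(\eps^2)$.

\emph{Step 3: the boundary condition.} We have $1_\Omega=1_\Omega\partial_rt-\partial_r\sigma$ and $1_B=-\partial_r(1-|x|)^+$. Subtracting and integrating by parts gives
$$|\Omega|-|B|=\int_\Omega\partial_rt+(d-1)\int_B\frac t{|x|}+(d-1)\int_{B^c}\frac\sigma{|x|}.$$
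Divide by $\eps$, and use \eqref{apr}, Lemma \ref{Lest}(b) and $|\Omega\setminus B|\le|D\setminus B|\to0$. In the limit we get $0=\int_B\operatorname{div}(t_\infty\theta)$. This means that $\int_{\partial B}w_\infty/g_\infty=0$.

\emph{Step 4: the limit of the energy.} We divide each term of \eqref{cal} by $\eps^2$. Since $g(\rho)\to g_\infty$ boundedly a.e.\ in $B$,
$$\liminf\eps^{-2}\int_\Omega g(\rho)^2|\nabla t|^2\ge\int_Bg_\infty^2|\nabla t_\infty|^2 .$$

Let $\bar t$ be the truncation of $t$ at the levels $\pm\sqrt\eps$. Then $\bar t/\eps\to t_\infty$ in $L^2(B)$. For $|y|\le\delta$, $G$ is the integral of a non-negative function over a triangle, and replacing $t$ by $\bar t$ shrinks this triangle. Let $O=\{1-3\delta<|x|<1\}$. On compact subsets of $O\times O$ we therefore have
$$G\ge\tfrac12(1-o(1))\,g_\infty\tilde g_\infty\bigl(\bar t(x)-\bar t(x+y)\bigr)^2\qquad(|y|\le\delta).$$
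Apply Lemma \ref{Lconv}(b) with weights $\omega$ increasing to $g_\infty\tilde g_\infty1_{\{|y|<\delta\}}$ on $O\times O$. As $t_\infty=0$ in $B_{1-2\delta}$, we find
$$\liminf\eps^{-2}\iint G\,j^S\ge\frac\alpha{2d}\int_Bg_\infty^2|\nabla t_\infty|^2+\frac12\iint g_\infty\tilde g_\infty(t_\infty-\tilde t_\infty)^2j^S_\infty .$$

The finite measures $j^L\,dy$ converge weakly to $j^L_\infty\,dy$. With \eqref{alg} this gives
$$\eps^{-2}J_{j^L}(\zeta w)\to J_{j_\infty^L}(g_\infty t_\infty)=\frac12\iint g_\infty\tilde g_\infty(t_\infty-\tilde t_\infty)^2j_\infty^L-\int g_\infty t_\infty^2\,I_{j^L_\infty}g_\infty .$$
The volume term in \eqref{cal} is at least $-C|Z|=o(\eps^2)$.

It remains to treat $N$. For $x\in B$, twice the inner integral in $N$ equals $t(x)^2$ times an average of $g(r)\partial_Rh(R,r)$, taken over values of $r$ and $R$ between $\rho(x)$ and $|x|$. These averages are bounded by \eqref{hb}. We claim that if $r$ and $R$ both tend to $|x|\in(1-2\delta,1)$, then
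$$\partial_Rh(R,r)\to-A\frac{d-1}{|x|^2}g_\infty-\int\tilde g_\infty\Theta\,j_\infty+I_{j^L_\infty}g_\infty .$$
Indeed, for small $y$ the factor $g(\cdot)$ in the second term of \eqref{dh} is close to $g_\infty(|x|)$. So \eqref{wk} applies there, with $\Delta_y\Theta|_{y=0}=(d-1)/|x|^2$. Away from $y=0$ the integrands in \eqref{dh} are bounded. They converge locally uniformly outside a closed null set, which $j_\infty\,dy$ does not charge. This proves the claim. By Lemma \ref{Lest}(c) it follows that
$$\eps^{-2}N\to-A(d-1)\int_B\frac{g_\infty^2t_\infty^2}{|x|^2}-\iint\Theta\,g_\infty\tilde g_\infty t_\infty^2\,j_\infty+\int g_\infty t_\infty^2\,I_{j^L_\infty}g_\infty .$$
Adding up these limits, we get $\liminf\eps^{-2}F(v)\ge\cT(t_\infty)$.

In \eqref{ims} the first term is lower semicontinuous. The second is handled by Lemma \ref{Lconv}(b) with $O=\Rd\setminus\partial B$ and $\omega$ increasing to $1-\zeta\tilde\zeta$. The third converges by \eqref{wk}. Hence $\liminf\eps^{-2}\cI_\zeta(w)$ is at least the form $\cI_\zeta(w_\infty)$ associated with $L_\infty$. By \eqref{split} and \eqref{apr},
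$$\cQ(w_\infty)\le\liminf\eps^{-2}F(u)\le0 .$$

By Step 3 and Lemma \ref{Lsv}, $w_\infty=aU_\infty+e\cdot\nabla U_\infty$ for some $a\in\mathbb R$ and $e\in\Rd$. Since $\int U_\infty\varphi>0$ and $\int\nabla U_\infty\cdot\nabla\varphi>0$, the last two conditions in \eqref{lim} force $a=0$ and $e=0$. This contradicts $\|w_\infty\|_2=1$ and completes the proof.
\end{proof}

\section{\bf Dependence on the volume and counterexamples}\label{S5}
We now derive the remaining results. For $r>0$ let $\nu^r(V)=r^2\nu(rV)$. Then $\lambda_\nu(rD)=r^{-2}\lambda_{\nu^r}(D)$. So \eqref{FK} for $\nu$ at radius $r$ is the same as \eqref{FK} for $\nu^r$ at radius $1$. Moreover,
\begin{equation}\label{scale}
\int\phi\,dm_{\nu^r}=\int\phi(y/r)\,(r^2\wedge|y|^2)\,\nu(dy).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{scale}, the mass of $m_{\nu^r}$ is $\int(r^2\wedge|y|^2)\,d\nu$, which tends to $0$ as $r\to0$. So (a) is Theorem \ref{T2} with $m=0$. If $\alpha=\int|y|^2d\nu<\infty$, then $m_{\nu^r}\to\alpha\delta_0$ as $r\to\infty$. So (b) is Theorem \ref{T2} with $m=\alpha\delta_0$.
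\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If the claim fails, there are $n_k\to\infty$ and $r_k\to r\in[0,\infty]$, with $r\le R$ in case (a), such that \eqref{FK} fails for $\nu_{n_k}$ and $r_k$ with $c=1/k$. By \eqref{scale}, the measures $m_{\nu_{n_k}^{r_k}}$ converge weakly. The limit is $0$ if $r=0$, it is $m_{j_0^r}$ if $0<r<\infty$, and it is $(\int|y|^2j_0)\,\delta_0$ if $r=\infty$. Each of these measures is unimodal, which contradicts Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a smooth radial probability density $\psi$ supported in $\{2<|y|<4\}$ and positive on $\{|y|=3\}$. Let $\psi_r=r^{-d}\psi(\cdot/r)$. Choose $0\le f_0\in C_c^\infty(B_{1/4})$ such that $f=f_0+f_0(\cdot-3e_1)$ has $\|f\|_2=1$. Then $\gamma=\int f\,(\psi*f)>0$.

The support of $f$ lies in two balls of total volume at most $|B|/2$. It is therefore contained in a smooth bounded open set $D_0$ with $|D_0|=|B|$, and $D_0$ can be taken connected if $d\ge2$. Fix $\Lambda\ge2$ with $\gamma\Lambda>16\|\nabla f\|_2^2$. For a finite or infinite increasing sequence $r_1,r_2,\dots$ put
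$$j=\sum_iM_i\psi_{r_i},\qquad M_i=\Lambda^ir_i^{-2},$$
where we assume that $\sum_iM_i<\infty$.

A jump of length greater than $2r_k$ always leaves $B_{r_k}$. Hence $\lambda_j(B_{r_k})\ge\sum_{i\ge k}M_i$. Now use the test function $f_k=r_k^{-d/2}f(\cdot/r_k)$ in $r_kD_0$. We have
$$J_{\psi_{r_i}}(f_k)\le8r_i^2\|\nabla f_k\|_2^2\ \ (i<k),\qquad J_{\psi_{r_k}}(f_k)=1-\gamma,\qquad J_{\psi_{r_i}}(f_k)\le1\ \ (i>k).$$
Therefore
$$r_k^2\bigl(\lambda_j(B_{r_k})-\lambda_j(r_kD_0)\bigr)\ge\gamma\Lambda^k-\|\nabla f\|_2^2\Bigl(1+8\sum_{1\le i<k}\Lambda^i\Bigr)\ge\Lambda^{k-1}\bigl(\gamma\Lambda-16\|\nabla f\|_2^2\bigr)>0 .$$

A single term with $r_1=r$ proves (a), with $C(d)=\Lambda$. For (b), choose $r_i\to\infty$ so fast that
$$\sum_i\Lambda^ir_i^{-2}\Bigl(1+\max_{[2r_i,4r_i]}H\Bigr)<\infty .$$
This is possible because $H(s)=o(s^2)$.
\end{proof}

\end{document}
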